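\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\X}{\mathfrak X}
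\newcommand{\Y}{\mathfrak Y}
\newcommand{\M}{\mathfrak M}
\newcommand{\Mbar}{\overline{\mathfrak M}}
\newcommand{\Sbar}{\overline{\mathcal S}}
\newcommand{\Dt}{\widetilde\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lam}{\Lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\codim}{\operatorname{codim}}

\title[Uniqueness of supermoduli spaces]{Punctured supermoduli spaces are determined by their primary obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every genus and both spin parities, the moduli superstack of stable supercurves with $n\geq5$ unordered Neveu--Schwarz punctures is the only smooth superstack with its reduction and odd cotangent bundle whose primary obstruction is nonzero. This holds both algebraically and holomorphically, and the superstack is rigid. For any positive number of ordered punctures, the stable supermoduli spaces are the only such superstacks that admit clutching morphisms and are non-split for five-punctured spheres.
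\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

Supermoduli space differs from the split supermanifold built on the moduli of spin curves. We show that, for stable curves with at least five unordered punctures, the first order of this difference determines the whole space. The primary obstruction lies in a one-dimensional group, and its nonzero values are realised by a single supermanifold. Supermoduli space can therefore be characterised by classical spin moduli and one vector bundle, with no reference to super Riemann surfaces.

Let $\Mbar_{g,n}^\eps$ be the moduli superstack, over $\C$, of stable supercurves of genus $g$ and spin parity $\eps$ with $n$ Neveu--Schwarz (NS) punctures \cite{FKP}. In genus zero only the even parity occurs. Its reduction $\Sbar_{g,n}^\eps$ parametrises stable spin curves $(C,L,p_1,\ldots,p_n)$, and its odd cotangent bundle $V$ has fibres
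$$
 H^0\bigl(C,L\otimes\omega_C(p_1+\cdots+p_n)\bigr).
$$
We write $\Mbar_{g,[n]}^\eps$ and $\Sbar_{g,[n]}^\eps$ for the quotient stacks by the symmetric group $\Sigma_n$. Every smooth superstack $\X$ with reduction $S$ and odd cotangent bundle $V$ has a primary obstruction
$$
 \omega_2(\X)\in H^1(S,T_S\otimes\Lam^2V),
$$
which vanishes if $\X$ is projected.

\begin{theorem}[Main theorem]\label{thm:main}
Let $g\geq0$ and $n\geq5$, and fix a parity $\eps$. The following statements hold in the algebraic and in the holomorphic category.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The group $H^1(\Sbar_{g,[n]}^\eps,T\otimes\Lam^2V)$ is one-dimensional, spanned by $\omega_2(\Mbar_{g,[n]}^\eps)$.
\item Let $\X$ be any smooth Deligne--Mumford superstack with reduction $\Sbar_{g,[n]}^\eps$ and odd cotangent bundle $V$. If $\omega_2(\X)\neq0$, then
$$
 \X\simeq\Mbar_{g,[n]}^\eps.
$$
The isomorphism can be chosen to be the identity on the reduction and a scalar on $V$. It is then unique up to the parity automorphism.
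\item $H^i(\Mbar_{g,[n]}^\eps,T_{\Mbar})=0$ for $i\leq n-4$. In particular, $\Mbar_{g,[n]}^\eps$ has no nonzero vector fields and no nontrivial first-order deformations.
\end{enumerate}
\end{theorem}

The superstack $\X$ is not assumed to carry a family of supercurves or a boundary divisor. In genus zero the punctures may be ordered, and the classification is complete.

\begin{theorem}[Genus zero]\label{thm:genus-zero}
For $n\geq5$ there are, up to isomorphism, exactly two smooth Deligne--Mumford superstacks with reduction $\Sbar_{0,n}$ and odd cotangent bundle $V$: the split one and $\Mbar_{0,n}$. The tangent sheaf of $\Mbar_{0,n}$ has no cohomology in any degree.
\end{theorem}

In superstring perturbation theory the supermoduli spaces occur together, linked by the clutching morphisms that underlie factorisation \cite{WittenPerturbation}. A small part of this structure removes both the symmetry and the bound $n\geq5$. A \emph{factorising system} consists of smooth Deligne--Mumford superstacks $\X_{g,n}$, for $n\geq1$ and $2g-2+n>0$, with the reduction and odd cotangent bundle of $\Mbar_{g,n}$, together with morphisms
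$$
 \X_{g,n}\times\X_{0,m}\longrightarrow\X_{g,n+m-2}\qquad(m\geq3)
$$
that agree with NS clutching on reductions and on odd cotangent bundles. No associativity or equivariance is required.

\begin{theorem}[Factorisation determines supermoduli]\label{thm:system}
In a factorising system, suppose that $\X_{0,5}$ is not split. Then $\X_{g,n}\simeq\Mbar_{g,n}$ for every $g\geq0$ and every $n\geq1$ with $2g-2+n>0$.
\end{theorem}

Earlier work concerns the nonvanishing of $\omega_2$. Donagi and Witten proved it for smooth unpunctured supermoduli in genus $g\geq5$ \cite{DW}, and described the class in classical terms \cite{DWAtiyah}. Donagi and Noja treated the even component in genus four \cite{DonagiNoja}, and Corr\^ea, Donagi and Noja both components for every $g\geq3$ \cite{CDN}. The unpunctured compactifications were settled by Corr\^ea and Noja \cite{CNCompactified}. These results leave open how much of supermoduli space the primary class records.

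That question belongs to the classification of supermanifolds with a given split model, begun by Green \cite{Green}; see \cite{CNFormal} for its formulation as a moduli problem. The closest precedent known to us is Onishchik's classification for the cotangent bundle of an irreducible compact Hermitian symmetric space \cite{Onishchik}. Theorem~\ref{thm:main}(iii) is a super analogue of Hacking's rigidity theorem for $\overline{\mathcal M}_{g,n}$ \cite{Hacking}. Like Hacking, we express the logarithmic tangent bundle through a negative line bundle on the universal curve. His use of Kodaira vanishing does not carry over, because the exterior powers of $V$ contribute positivity.

The proof does not require Green's higher obstruction groups to vanish. We instead compare two supermanifolds two orders at a time. The obstruction then lies in the first cohomology of an extension
$$
 0\longrightarrow T\otimes\Lam^kV\longrightarrow\cE_k\longrightarrow V^\vee\otimes\Lam^{k-1}V\longrightarrow0
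$$
built from $\omega_2$. On spin moduli, $\cE_k$ is, up to a boundary term, a direct image from the space with one more puncture. Forgetting the original $n$ punctures gives a K\"unneth formula, in which each puncture contributes either a cohomological degree or a section of $L$. These sections anticommute, so a symmetric class contains at most $h^0(C,L)$ of them. Finally, $h^0(C,L)$ exceeds the codimension of the locus where it is attained by at most one. A depth argument then gives a vanishing range independent of the genus.

Some hypothesis on the punctures or the boundary is necessary. For the smooth unpunctured space of genus three, the obstruction group and the space of first-order deformations are both infinite-dimensional (Proposition~\ref{prop:genus-three}). We do not decide whether the unpunctured spaces of genus $g\geq4$ are individually determined by $\omega_2$. We also do not consider Ramond punctures, although Ramond nodes are included throughout.

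Section~\ref{sec:determinacy} proves the general comparison criterion. Section~\ref{sec:spin} collects the geometry of spin moduli, and Section~\ref{sec:vanishing} proves the K\"unneth formula and the vanishing theorem. Section~\ref{sec:primary} computes the primary obstruction group. Section~\ref{sec:uniqueness} proves the three theorems above and treats smooth curves.

\section{Primary classes and finite determinacy}\label{sec:determinacy}

We first reduce the comparison of two supermanifolds with the same primary class to cohomology on their common reduction. This section applies in both the algebraic and the holomorphic category.

\subsection{Conventions}

All superstacks are Deligne--Mumford over $\C$. Let $\X$ be smooth, with reduction $S$ and odd ideal $\cJ$. Put $V=\cJ/\cJ^2$ and $T=T_S$, and let $\X^{(k)}$ be defined by $\cJ^{k+1}$. We regard $\cO_\X$ as a sheaf on the \'etale site of $S$, and mark even parts by a subscript $\bar0$.

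The parity decomposition gives $\cO_\X/\cJ^2=\cO_S\oplus V$, so $\X^{(1)}$ is equivalent to the pair $(S,V)$. A \emph{structure on $(S,V)$} is a smooth superstack together with an identification of its first-order neighbourhood with this pair. Its primary class $\omega_2$ is the class of the square-zero extension
\begin{equation}\label{eq:square-zero}
 0\longrightarrow\Lam^2V\longrightarrow(\cO_\X/\cJ^3)_{\bar0}\longrightarrow\cO_S\longrightarrow0.
\end{equation}
Multiplying the identification $\cJ/\cJ^2\to V$ by $\lambda\in\C^\times$ multiplies $\omega_2$ by $\lambda^2$. For a morphism $f:\Y\to\X$ of smooth superstacks, with even and odd differentials $df_\pm$ along the reduction, one has
\begin{equation}\label{eq:naturality}
 df_+\circ\omega_2(\Y)=f^*\omega_2(\X)\circ\Lam^2df_-;
\end{equation}
see \cite[Corollary~2.12]{DW} and \cite[Section~2.1]{CDN}.

\subsection{Two orders at a time}

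\begin{definition}\label{def:Ek}
For $\omega\in H^1(S,T\otimes\Lam^2V)$ and $k\geq0$, let
\begin{equation}\label{eq:Ek}
 0\longrightarrow T\otimes\Lam^kV\longrightarrow\cE_k(\omega)\longrightarrow V^\vee\otimes\Lam^{k-1}V\longrightarrow0
\end{equation}
be the extension whose class is the image of $\omega$ under the bundle map
$$
 \tau\otimes w\longmapsto\bigl(\xi\otimes u\mapsto\tau\otimes u\wedge\iota_\xi w\bigr).
$$
\end{definition}

Thus $\cE_0(\omega)=T$. The bundle $\cE_k(\omega)$ is unchanged when $\omega$ is multiplied by a nonzero scalar. For $k=2$, the connecting map of \eqref{eq:Ek} sends $\Id_V$ to $\pm2\omega$.

\begin{lemma}[The even tangent sheaf]\label{lem:tangent}
Let $\Y$ be a structure on $(S,V)$ with primary class $\omega$. For even $k\geq0$, with the convention $\cJ^{-1}=\cO_\Y$,
$$
 \bigl(\cJ^{k-1}T_\Y/\cJ^{k+1}T_\Y\bigr)_{\bar0}\simeq\cE_k(\omega).
$$
\end{lemma}

\begin{proof}
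The left side is annihilated by $\cJ^2$, so it is an $\cO_S$-module. In coordinates $(x\mid\theta)$ it is spanned by the sections $u\,\partial_\theta$ and $u'\partial_x$, with $u\in\Lam^{k-1}V$ and $u'\in\Lam^kV$. Under a change of coordinates, $\partial_x$ transforms as a section of $T$ modulo $\cJ T_\Y$. The sections $u'\partial_x$ therefore span a subsheaf $T\otimes\Lam^kV$.

Modulo $\cJ^3$, the new odd coordinates $\theta'$ are linear in $\theta$. The new even coordinates are $x'=\bar x'(x)+w(x,\theta)$, where $w$ is quadratic in $\theta$ and $w\,\partial_{x'}$ is the cocycle of $\omega$. Hence
$$
 \partial_\theta\equiv\frac{\partial\theta'}{\partial\theta}\,\partial_{\theta'}+\frac{\partial w}{\partial\theta}\,\partial_{x'}\pmod{\cJ^2T_\Y}.
$$
Multiplication by $u$ gives the transition functions of \eqref{eq:Ek}.
\end{proof}

\begin{proposition}[Finite determinacy]\label{prop:determinacy}
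Let $\X$ and $\Y$ be structures on $(S,V)$ with the same primary class $\omega$, and let $k_0\geq2$ be even.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $H^1(S,\cE_k(\omega))=0$ for all even $k$ with $4\leq k\leq k_0$, then the identification $\X^{(1)}=\Y^{(1)}$ extends to an isomorphism $\X^{(k_0)}\simeq\Y^{(k_0)}$.
\item If $H^0(S,\cE_k(\omega))=0$ for all even $k$ with $2\leq k\leq k_0$, there is at most one such extension.
\end{enumerate}
\end{proposition}

\begin{proof}
Equality of the primary classes gives an isomorphism of the extensions \eqref{eq:square-zero}, and hence $\X^{(2)}\simeq\Y^{(2)}$. Two choices differ by an element of $H^0(T\otimes\Lam^2V)\subset H^0(\cE_2(\omega))$.

Let $k\geq4$ be even, and suppose given a homomorphism $\cO_\Y\to\cO_\X/\cJ^{k-1}$ extending the first-order identification. The ideal $I=\cJ^{k-1}/\cJ^{k+1}$ of $\cO_\X/\cJ^{k+1}$ has square zero. Since $\Y$ is smooth, the local lifts to $\cO_\X/\cJ^{k+1}$ form a torsor under the sheaf $(I\otimes T_\Y)_{\bar0}$ of even derivations into $I$.

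The ideal $I$ is a module over $\cO_S\oplus V$. Its parity decomposition identifies it with $\Lam^{k-1}V\oplus\Lam^kV$, on which $V$ acts by exterior multiplication. This module is the same for $\X$ and for $\Y$. By Lemma~\ref{lem:tangent}, the sheaf of derivations is therefore $\cE_k(\omega)$. A lift exists if its $H^1$ vanishes, and is unique if its $H^0$ vanishes.

The resulting homomorphism induces the identity on every graded piece $\Lam^aV$. It is thus an isomorphism of the truncations.
\end{proof}

\begin{lemma}[Rigid divisors]\label{lem:divisors}
Let two even Cartier divisors in $\Y^{(k)}$ have the same smooth reduction $D\subset S$, with normal bundle $N$. They coincide if $H^0(D,N\otimes\Lam^aV)=0$ for all even $a$ with $2\leq a\leq k$.
\end{lemma}

\begin{proof}
Suppose that they have local equations with $u'\equiv u\pmod{\cJ^a}$, where $a$ is even; this holds for $a=2$. The classes of $(u'-u)/u$ glue to a section of $N\otimes\Lam^aV$ on $D$. If it vanishes, then $u'-u\in u\cJ^a+\cJ^{a+2}$. After multiplying $u$ by a unit, the congruence holds modulo $\cJ^{a+2}$, and we continue by induction.
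\end{proof}

\section{Stable spin curves and the forgetful morphism}\label{sec:spin}

The next two sections take place on ordinary moduli stacks. Here we recall the tangent bundles and the forgetful morphism, and bound the number of sections of the spin sheaf. We fix $g$ and $\eps$ and abbreviate $\cS_n=\Sbar_{g,n}^\eps$.

\subsection{The tangent bundles}

The stack $\cS_n$ is smooth, proper and connected \cite{Cornalba,Jarvis}. It carries a stable curve $\pi:\cC\to\cS_n$ with sections $\sigma_i$, and a relatively torsion-free sheaf $L$ of rank one with $L\simeq\mathcal Hom(L,\omega_\pi)$. A node is \emph{Ramond} if $L$ is locally free there, and \emph{NS} otherwise. Each node has a local coordinate $t$ on $\cS_n$. The smoothing parameter of the curve is $t$ at a Ramond node and $t^2$ at an NS node. We put
$$
 \omega_{\log}=\omega_\pi\bigl({\textstyle\sum}\sigma_i\bigr),\qquad \cL_i=\sigma_i^*L.
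$$
The central automorphism $\kappa=-\Id_L$ acts by $-1$ on $\cL_i$ and on $V$. A bundle on which $\kappa$ acts by $-1$ has no cohomology.

The superstack $\Mbar_{g,n}^\eps$ is smooth and proper, with reduction $\cS_n$ \cite[Theorem~A]{FKP}. Its Kodaira--Spencer map identifies the logarithmic tangent sheaf with the first direct image of the sheaf of infinitesimal automorphisms of the universal punctured supercurve. Over the reduction, the latter sheaf is $\omega_{\log}^{-1}\otimes(\cO\oplus L)$; see \cite[Sections~4, 6 and~8]{FKP}. Taking even and odd parts, and using duality,
\begin{equation}\label{eq:KS}
 T_{\log}=R^1\pi_*\omega_{\log}^{-1},\qquad
 V_n^\vee=R^1\pi_*(L\otimes\omega_{\log}^{-1}),\qquad
 V_n=\pi_*(L\otimes\omega_{\log}).
\end{equation}
The other direct images of these three sheaves vanish. Let $\nu:\Dt_n\to\cS_n$ be the normalisation of the boundary. It parametrises spin curves with a distinguished node. If $N$ is its normal line bundle, then
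\begin{equation}\label{eq:log}
 0\longrightarrow T_{\log}\longrightarrow T\longrightarrow\nu_*N\longrightarrow0.
\end{equation}

\subsection{Forgetting a puncture}\label{subsec:forget}

Let $q:\cS_{n+1}\to\cS_n$ forget a puncture, and let $\cL$ be the spin line at that puncture. If $\varphi$ is the stabilising contraction, the new spin sheaf is $\varphi_*L$. Since $L$ is $\cO$ or $\cO(-1)$ on a contracted component, modulo torsion,
\begin{equation}\label{eq:contraction}
 R\varphi_*\cO=\cO,\qquad R\varphi_*L=L.
\end{equation}
The morphism $q$ factors as $\pi\circ c$, where $c:\cS_{n+1}\to\cC$ exhibits $\cS_{n+1}$ as the universal twisted curve of \cite{AJ}. The map $c$ is an isomorphism away from the punctures and the NS nodes. Its local form is read from the smoothing parameters, as follows.

Over $\sigma_i$, the forgotten puncture lies with the puncture $i$ on a rational tail, attached at an NS node with parameter $s$. The map $c$ is $z=s^2$. The group $\boldsymbol\mu_2$ of signs on the tail acts by $-1$ on $s$, $\cL$ and $\cL_i$. For the divisor $D_i=(s=0)$,
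$$
 \cL=c^*L(D_i)\ \text{ near }D_i,\qquad \cL_i=q^*\cL_i(D_i),\qquad \cL|_{D_i}\simeq\cL_i|_{D_i}.
$$
The last isomorphism is chosen once on $\Sbar_{0,3}$.

Over a node with parameter $t$, the forgotten puncture lies on a rational bridge. Its two nodes have the type of the original one, and their parameters satisfy $t=t_1t_2$. In the Ramond case $t_1,t_2$ are the branch coordinates on $\cC$. In the NS case the branch coordinates are $t_1^2,t_2^2$. The sign on the bridge then acts by $-1$ on $t_1$, $t_2$ and $\cL$, and $L$ is the module of anti-invariant functions, generated by $t_1,t_2$.

It follows that $c_*$ is exact, commutes with base change, and satisfies
\begin{equation}\label{eq:coarse}
 c_*\cO=\cO,\qquad c_*\cO(-D_i)=\cO(-\sigma_i),\qquad c_*\cL=c_*\cL(-D_i)=L.
\end{equation}
Since $\cL^2=c^*\omega_{\log}$, the formulas \eqref{eq:KS} become
\begin{equation}\label{eq:direct-images}
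 Rq_*\cL^{-2}=T_{\log}[-1],\qquad Rq_*\cL^{-1}=V_n^\vee[-1].
\end{equation}
Finally, the residue at the forgotten puncture gives an exact sequence
\begin{equation}\label{eq:residue}
 0\longrightarrow q^*V_n\longrightarrow V_{n+1}\longrightarrow\cL\longrightarrow0.
\end{equation}
Indeed, the sections with zero residue are those of $L\otimes\varphi^*\omega_{\log}$, whose derived direct image is $q^*V_n$ by \eqref{eq:contraction}. The dual sequence is used in \cite[Section~2]{Norbury}.

\subsection{Sections of the spin sheaf}

The following estimate makes our bounds independent of the genus.

\begin{lemma}[Sections and codimension]\label{lem:h0}
At a point of codimension $d$ in $\cS_m$, one has $h^0(C,L)\leq d+1$.
\end{lemma}

\begin{proof}
Let $Z$ be the closure of the point. Suppose that its general curve has $\delta_R$ Ramond nodes and $\delta_{NS}$ NS nodes. On a component $C_v$ of the normalisation, of genus $g_v$, the spin sheaf gives a line bundle with $L_v^2\simeq\omega_{C_v}(R_v)$. Here $R_v$ is the divisor of Ramond branches, and its degree $r_v$ is even.

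After labelling components and branches on a finite cover, let $d_v$ be the codimension of the image of $Z$ in the moduli of $C_v$ with its special points. Then $\delta_R+\delta_{NS}+\sum d_v\leq d$. Evaluation at the Ramond nodes gives
$$
 h^0(C,L)\leq\delta_R+\sum_v s_v,\qquad s_v=h^0\bigl(C_v,L_v(-R_v)\bigr).
$$

We claim that $s_v\leq d_v+1-r_v/2$ whenever $s_v>0$. If $g_v\leq1$, then $s_v>0$ forces $g_v=1$, $r_v=0$ and $s_v=1$. Suppose that $g_v\geq2$. The square of a nonzero section of $L_v(-R_v)$ is a holomorphic differential vanishing on $R_v$, with at most $g_v-1+r_v/2$ distinct zeros. Up to scale, it determines $R_v$, $L_v$ and the section, up to finitely many choices. Curves with a differential having $\mu$ distinct zeros, taken up to scale, depend on $2g_v-2+\mu$ parameters; see \cite{KZ}. Therefore
$$
 (3g_v-3+r_v-d_v)+(s_v-1)\leq3g_v-3+r_v/2,
$$
which is the claim.

Thus $s_v\leq d_v$ if $r_v>0$, and $s_v\leq d_v+1$ if $r_v=0$. A vertex with $r_v=0$ is a connected component of the dual graph with its NS edges removed. There are at most $\delta_{NS}+1$ such components, and the lemma follows.
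\end{proof}

\section{The K\"unneth formula and the vanishing theorem}\label{sec:vanishing}

We now compute direct images of the exterior algebra of $V$ when many punctures are forgotten. The induction on punctures is familiar from the calculation of Euler characteristics of cotangent lines \cite{Lee}. We need it at the level of complexes, together with the action of the symmetric group.

\subsection{Three towers}

Fix $m\geq1$ with $2g-2+m>0$, and label additional punctures by $1,\ldots,j$. We consider three towers $q:B_j\to B_{j-1}$ of forgetful morphisms, each with effective divisors $G_j\subset B_j$.
\begin{enumerate}[label=(\alph*)]
\item $B_j=\cS_{m+j}$ and $G_j=0$.
\item $B_j=\cS_{m+j}$, and one of the $m$ initial punctures is labelled $0$. We take $G_j=D_{0j}$, where $D_{0i}$ denotes the divisor on which $0$ and $i$ form a rational tail.
\item $B_0$ is a union of components of $\Dt_m$, and $B_j$ is the union of the components of $\Dt_{m+j}$ mapping onto components of $B_{j-1}$. Thus $B_j$ is the twisted curve over $B_{j-1}$, normalised along its distinguished node $t_1t_2=0$. We let $G_j$ be the sum of the two preimages of that node.
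\end{enumerate}
Let $f:B_j\to B_0$ be the projection, and put $F_0=0$ and $F_j=q^*F_{j-1}+G_j$. By Section~\ref{subsec:forget}, the canonical maps $f^*\cL_0\to\cL_0$ and $N\to f^*N$ give
\begin{equation}\label{eq:twists}
 \cL_0=f^*\cL_0(F_j)\quad\text{in (b)},\qquad N=f^*N(-F_j)\quad\text{in (c)}.
\end{equation}
In particular $F_j$ is $\Sigma_j$-invariant. Define the graded algebra
$$
 \cA_j=\Lam^\bullet(V_{m+j}/f^*V_m)
$$
on $B_j$. By \eqref{eq:residue}, it is an extension
\begin{equation}\label{eq:Aj}
 0\longrightarrow q^*\cA_{j-1}\longrightarrow\cA_j\longrightarrow q^*\cA_{j-1}\otimes\cL_j\longrightarrow0.
\end{equation}
We call its grading the \emph{exterior degree}.

Set $K=Rq_*\cA_1(-G_1)$. Pushing first to the coarse curve, we obtain
\begin{equation}\label{eq:K}
 K=R\pi_*I\oplus R\pi_*L',
\end{equation}
with summands of exterior degree zero and one. In (a), $(I,L')=(\cO,L)$. In (b), $(I,L')=(\cO(-\sigma_0),L)$, by \eqref{eq:coarse}. In (c), $I$ is the ideal of the distinguished node. If that node is Ramond, then $L'=IL$. If it is NS, then $L'=L$, because anti-invariant functions already vanish at $t_1=t_2=0$. In all cases $I$ and $L'$ are flat over $B_0$. Hence $K$ is perfect, and its formation commutes with base change.

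Let $p_i:B_j\to B_1$ retain the $i$-th additional puncture. Then $p_j^*G_1\geq G_j$, and so $\sum_ip_i^*G_1\geq F_j$. The natural maps $p_i^*\cA_1\to\cA_j$ therefore define the cup products in the next statement.

\begin{proposition}[K\"unneth formula]\label{prop:Kunneth}
In each tower, the cup products
\begin{align}
 \cA_{j-1}\otimes f^*K&\longrightarrow Rq_*\cA_j(-G_j),\label{eq:one-step}\\
 K^{\otimes j}&\longrightarrow Rf_*\cA_j(-F_j)\label{eq:Kunneth}
\end{align}
are isomorphisms. The second is $\Sigma_j$-equivariant, with Koszul signs for both the cohomological and the exterior degree.
\end{proposition}

\begin{proof}
Let $\varphi$ be the contraction from the universal curve over $B_{j-1}$ to the pullback of the universal curve over $B_0$. The map \eqref{eq:one-step} respects the two-step filtrations given by \eqref{eq:K} and \eqref{eq:Aj}. On their quotients it is the identity of $\cA_{j-1}$ tensored with $R\pi_*$ of the natural maps
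$$
 I\longrightarrow R\varphi_*I,\qquad L'\longrightarrow R\varphi_*L'.
$$
For $\cO$ and $L$ these are isomorphisms, by \eqref{eq:contraction}. Otherwise $I$ or $L'$ is the kernel of evaluation at $\sigma_0$ or at the distinguished node. The contraction maps this section isomorphically to the corresponding section, and at a Ramond node it identifies the fibres of $L$. So the maps are isomorphisms in all cases.

Tensor \eqref{eq:one-step} with $\cO(-F_{j-1})$ and push forward to $B_0$. This proves \eqref{eq:Kunneth} by induction. Equivariance is the graded commutativity of the cup product.
\end{proof}

\subsection{The square of the spin line}

By \eqref{eq:direct-images} and \eqref{eq:twists}, the twist by $-F_j$ in tower (b) governs $V^\vee$. For the even tangent bundle we need the twist by $-2F_j$. Let $\ell$ be the line $\cL_0$ on $B_0$, and put
$$
 P_j=Rf_*\bigl(\cA_j(-F_j)/\cA_j(-2F_j)\bigr).
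$$

\begin{lemma}[The second twist]\label{lem:second-twist}
In tower \textup{(b)} there is a $\Sigma_j$-equivariant isomorphism
$$
 (\rho_1,\ldots,\rho_j):P_j\xrightarrow{\ \sim\ }\bigoplus_{i=1}^j\ell\otimes K^{\otimes(\{1,\ldots,j\}\setminus\{i\})},
$$
where $\ell$ has exterior degree one.
\end{lemma}

\begin{proof}
We first define $\rho_i$. Forgetting $i$ makes $D_{0i}$ a $\boldsymbol\mu_2$-gerbe over $B_{j-1}$. Its group acts by $-1$ on $\cL_i$ and on $\cO(-F_j)=\cL_0^{-1}\otimes\ell$. Take invariants in \eqref{eq:Aj}, written for the puncture $i$, and use $\cL_i\simeq\cL_0$ on $D_{0i}$. This shows that
\begin{equation}\label{eq:gerbe}
 \cA_j(-F_j)|_{D_{0i}}\quad\text{has direct image}\quad\ell\otimes\cA_{j-1}\quad\text{on }B_{j-1}.
\end{equation}
The complex \eqref{eq:K} of tower (a) is $\cO\oplus K$, since constants split evaluation at $\sigma_0$. Hence $Rf_*\cA_{j-1}=(\cO\oplus K)^{\otimes(j-1)}$. We let $\rho_i$ be restriction to $D_{0i}$, followed by projection onto $\ell\otimes K^{\otimes(j-1)}$. This definition is equivariant.

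We argue by induction on $j$, starting from $P_0=0$. Write $F'=q^*F_{j-1}$ and $D=D_{0j}$, so that $F_j=F'+D$. Consider the filtration
$$
 \cA_j(-2F'-2D)\subset\cA_j(-2F'-D)\subset\cA_j(-F'-D).
$$
By \eqref{eq:gerbe}, its first quotient has direct image $\ell\otimes\cA_{j-1}(-F_{j-1})$ on $B_{j-1}$. Its second quotient is the tensor product of $\cA_j(-D)$ with the pullback of $\cO(-F_{j-1})/\cO(-2F_{j-1})$. Proposition~\ref{prop:Kunneth} therefore gives an exact triangle
$$
 \ell\otimes K^{\otimes(j-1)}\longrightarrow P_j\longrightarrow P_{j-1}\otimes K\longrightarrow.
$$

On the first term, restriction to $D$ is induced by $\cA_{j-1}(-F_{j-1})\subset\cA_{j-1}$. So $\rho_j$ is the identity there. For $i<j$ we have $D_{0i}\leq F'$, and $\rho_i$ factors through the third term. On that term it is $\rho_i\otimes\Id_K$: restriction to $D_{0i}$ commutes with products by pullbacks under $p_j$, and $p_j$ factors through the morphism forgetting $i$. By induction, $(\rho_1,\ldots,\rho_{j-1})$ is an isomorphism on the third term. The five lemma completes the proof.
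\end{proof}

\subsection{Symmetry and depth}

\begin{lemma}[Symmetric powers of $K$]\label{lem:depth}
Consider tower \textup{(b)} or \textup{(c)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $g=0$, then $K=0$.
\item The part of $K^{\otimes j}$ of exterior degree $b$ has no cohomology sheaves in degrees less than $j-b$.
\item Suppose that $h^0(C_x,L_x)\leq\codim x+e$ at every point $x$ of $B_0$. Then $(K^{\otimes j})^{\Sigma_j}$ has no cohomology sheaves in degrees less than $j-e$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both towers $I$ is the ideal of a point of a connected reduced curve, so $H^0(C_x,I)=0$. In genus zero $H^1(C_x,I)=0$ as well. All nodes are then NS, and $L'=L$ is a direct sum of sheaves $\cO_{\mathbb P^1}(-1)$. This proves (i). Each factor of exterior degree zero is a vector bundle placed in degree one, which gives (ii).

For (iii), represent $K$ locally by a two-term complex of vector bundles. The invariants of its $j$-th tensor power form a complex $M$ of vector bundles. The cohomology of $K\otimes k(x)$ lies in degrees zero and one. Its degree-zero part is $H^0(C_x,L')\subset H^0(C_x,L)$, of exterior degree one, so these classes anticommute. A nonzero symmetric tensor thus has at most $h^0(C_x,L)$ factors of degree zero. It follows that $M\otimes k(x)$ has no cohomology in degrees less than $j-e-\codim x$.

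We finish with the argument of the acyclicity lemma of Peskine and Szpiro \cite{PS}. Let $H^i(M)$ be the lowest nonzero cohomology sheaf. Localise at a generic point $x$ of its support, with maximal ideal $\mathfrak m$. Then $H^i_{\mathfrak m}(M)=H^i(M)_x\neq0$. On the other hand, the minimal free model of $M_x$ begins in degree at least $j-e-\codim x$. The local ring has depth $\codim x$, because $B_0$ is smooth. Hence $H^a_{\mathfrak m}(M)=0$ for $a<j-e$, and $i\geq j-e$.
\end{proof}

\begin{theorem}[Vanishing]\label{thm:vanishing}
Let $n\geq5$ and $k\geq0$. Label the punctures of $\cS_{n+1}$ by $0,1,\ldots,n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $a=1,2$, the group $H^i(\cS_{n+1},\cL_0^{-a}\otimes\Lam^kV_{n+1})$ has no $\Sigma_n$-invariants if $i\leq n-2$. It is zero if $i+k\leq n-1$.
\item The group $H^i(\Dt_n,N\otimes\Lam^kV_n)$ has no $\Sigma_n$-invariants if $i\leq n-4$. It is zero if $i+k\leq n-3$.
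\end{enumerate}
If $g=0$, all these groups are zero for every $i$ and $k$.
\end{theorem}

\begin{proof}
In each tower, $\Lam^kV_{m+j}$ has an equivariant filtration whose quotients are $f^*\Lam^{k-b}V_m$ tensored with the part of $\cA_j$ of exterior degree $b\leq k$. By \eqref{eq:twists} and the projection formula, it suffices to bound from below the degrees of $Rf_*\cA_j(-aF_j)$, or of its invariants.

Suppose first that $g\geq1$. For (i), use tower (b) with $m=1$ and $j=n$. Lemma~\ref{lem:h0} allows $e=1$. For $a=1$ the assertion follows from Proposition~\ref{prop:Kunneth} and Lemma~\ref{lem:depth}. For $a=2$ use the triangle
$$
 P_n[-1]\longrightarrow Rf_*\cA_n(-2F_n)\longrightarrow K^{\otimes n}\longrightarrow.
$$
By Lemma~\ref{lem:second-twist}, the invariants of $P_n[-1]$ are $\ell\otimes(K^{\otimes(n-1)})^{\Sigma_{n-1}}[-1]$. They lie in degrees at least $n-1$. The part of $P_n[-1]$ of exterior degree $b$ lies in degrees at least $n-b+1$. This proves (i).

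For (ii), divide the components of $\Dt_n$ into two classes. Those whose node does not cut off a curve of genus zero form the stage $B_{n-1}$ of tower (c) over $B_0=\Dt_1$. Since $\Dt_1$ has codimension one in $\cS_1$, Lemma~\ref{lem:h0} allows $e=2$. Every other component is $\Sigma_n$-conjugate to one whose rational tail contains the punctures $1$ and $2$. These form the stage $B_{n-2}$ of tower (c) over $B_0=D_{12}\subset\cS_2$. As $D_{12}$ is a gerbe over $\cS_1$ and the tail carries no section of $L$, we may take $e=1$. In both classes $j-e=n-3$ and $j\geq n-2$. A $\Sigma_n$-invariant class is determined by its restrictions to these two stages, which are $\Sigma_j$-invariant. Lemma~\ref{lem:depth} now gives (ii).

For $g=0$, use tower (b) with $m=3$ and $j=n-2$. Every node is conjugate to one separating $\{1,2\}$ from $\{3,4\}$, so for (ii) use tower (c) with $m=4$ and $j=n-4$. Only positive tensor powers of $K=0$ occur.
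\end{proof}

\section{The primary obstruction group}\label{sec:primary}

Theorem~\ref{thm:vanishing} concerns bundles on $\cS_{n+1}$. We now identify their direct images with the extensions of Definition~\ref{def:Ek}, and then show that the primary class of supermoduli is nonzero. Throughout, $n\geq5$, $V=V_n$, the morphism $q:\cS_{n+1}\to\cS_n$ forgets the puncture $0$, and $\cL=\cL_0$.

\subsection{The cup-product class}

By \eqref{eq:direct-images}, the multiplication $\cL^{-1}\otimes\cL^{-1}\to\cL^{-2}$ induces a cup product
\begin{equation}\label{eq:cup}
 V^\vee[-1]\otimes V^\vee[-1]\longrightarrow T_{\log}[-1].
\end{equation}
It is graded commutative, so it defines a class in $\Ext^1(\Lam^2V^\vee,T_{\log})$. Let
$$
 \beta\in H^1(\cS_n,T\otimes\Lam^2V)^{\Sigma_n}
$$
be its image. The multiplication is the bracket of two odd superconformal vector fields; compare the description of $\omega_2$ over smooth curves in \cite{DWAtiyah}. All constructions below descend to the quotient by $\Sigma_n$.

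\begin{proposition}[The extensions defined by $\beta$]\label{prop:beta}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The group $H^i(\cS_n,\cE_k(\beta))$ has no $\Sigma_n$-invariants if $i\leq n-4$. It is zero if $i+k\leq n-3$, or if $g=0$.
\item The group $H^1(\cS_n,T\otimes\Lam^2V)^{\Sigma_n}$ is one-dimensional, spanned by $\beta$. The same holds without taking invariants if $n\geq6$ or $g=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Tensor \eqref{eq:residue} with $\cL^{-1}$, and apply Theorem~\ref{thm:vanishing}(i) with $a=k=1$. The connecting map
\begin{equation}\label{eq:End}
 \C=H^0(\cS_{n+1},\cO)\longrightarrow H^1(\cS_{n+1},\cL^{-1}\otimes q^*V)^{\Sigma_n}=\End(V)^{\Sigma_n}
\end{equation}
is an isomorphism, and it remains one without taking invariants. The image of $1$ is the extension class of \eqref{eq:residue}, which is therefore a nonzero multiple of $\Id_V$. Equivalently, up to a nonzero scalar, this class is the transpose of the adjunction map
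$$
 q^*V^\vee[-1]=q^*Rq_*\cL^{-1}\longrightarrow\cL^{-1}.
$$

Take the $k$-th exterior power of \eqref{eq:residue}, tensor with $\cL^{-2}$, and push forward. By \eqref{eq:direct-images} we obtain
\begin{equation}\label{eq:pushed}
 0\to T_{\log}\otimes\Lam^kV\to R^1q_*(\cL^{-2}\otimes\Lam^kV_{n+1})\to V^\vee\otimes\Lam^{k-1}V\to0,
\end{equation}
and the other direct images vanish. For $k=1$, the class of \eqref{eq:pushed} is obtained by tensoring the adjunction map with $\cL^{-1}$ and applying $Rq_*$ and the projection formula. This is the definition of the cup product \eqref{eq:cup}. For general $k$, the class is obtained from this one by exterior multiplication with $\Lam^{k-1}V$. Thus the pushout of \eqref{eq:pushed} along $T_{\log}\to T$ has, up to a nonzero scalar, the class of $\cE_k(\beta)$. With \eqref{eq:log} this gives
$$
 0\longrightarrow R^1q_*(\cL^{-2}\otimes\Lam^kV_{n+1})\longrightarrow\cE_k(\beta)\longrightarrow\nu_*N\otimes\Lam^kV\longrightarrow0.
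$$
The $i$-th cohomology of the first term is $H^{i+1}(\cS_{n+1},\cL^{-2}\otimes\Lam^kV_{n+1})$. Theorem~\ref{thm:vanishing} now proves (i).

For $k=2$, part (i) shows that the connecting map $\End(V)\to H^1(T\otimes\Lam^2V)$ of \eqref{eq:Ek} is bijective on invariants. It is bijective if $n\geq6$ or $g=0$. It sends $\Id_V$ to $\pm2\beta$, so (ii) follows from \eqref{eq:End}.
\end{proof}

\begin{lemma}[Acyclicity in genus zero]\label{lem:acyclic}
On $\Sbar_{0,n}$, the following bundles have no cohomology: $\Lam^kV$ for $k\geq1$, $V^\vee\otimes\Lam^kV$ for $k\geq2$, and $T\otimes\Lam^kV$ for $k\geq3$.
\end{lemma}

\begin{proof}
In tower (a) with $g=0$ and $m=3$, we have $K=\cO$. By Proposition~\ref{prop:Kunneth}, the cohomology of $\Lam^kV$ is that of $\Lam^kV_3$ on $\Sbar_{0,3}=B\boldsymbol\mu_2$. Since $V_3$ is the sign character, it vanishes for $k\geq1$. Next, the middle term of
$$
 0\longrightarrow\cL^{-1}\otimes q^*\Lam^kV\longrightarrow\cL^{-1}\otimes\Lam^kV_{n+1}\longrightarrow q^*\Lam^{k-1}V\longrightarrow0
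$$
has no cohomology, and $Rq_*\cO=\cO$. Hence $H^i(V^\vee\otimes\Lam^kV)\simeq H^i(\Lam^{k-1}V)$. The last assertion follows from \eqref{eq:Ek} and Proposition~\ref{prop:beta}(i).
\end{proof}

\subsection{Nonvanishing}

We need one computation with actual supercurves: the linear relation between classical cross-ratios fails for super cross-ratios.

\begin{proposition}[Five-punctured spheres]\label{prop:five}
One has $\omega_2(\Mbar_{0,5})\neq0$.
\end{proposition}

\begin{proof}
Suppose that the class vanishes. Since $V$ has rank three, the splitting of \eqref{eq:square-zero} is a projection $p:\Mbar_{0,5}\to\Sbar_{0,5}$. Let $\mathfrak D_{ab}$ be the boundary divisor on which $a,b$ form a tail, and let $D_{ab}$ be its reduction. Theorem~\ref{thm:vanishing}(ii) and Lemma~\ref{lem:divisors} give $\mathfrak D_{ab}=p^*D_{ab}$.

For punctures $(z_i\mid\theta_i)$ on the super projective line, put $z_{ij}=z_i-z_j-\theta_i\theta_j$. The super cross-ratios
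$$
 x=\frac{z_{12}z_{34}}{z_{13}z_{24}},\qquad y=\frac{z_{14}z_{23}}{z_{13}z_{24}}
$$
are $\operatorname{OSp}(1|2)$-invariant, so they are invertible functions on the smooth locus $\M_{0,5}$. Their reductions satisfy $\bar x+\bar y=1$.

Near a general point of $\mathfrak D_{ab}=(t=0)$, the NS plumbing relations are $zw=-t^2$ and $w\theta=-t\zeta$, where $(w\mid\zeta)$ are coordinates on the tail \cite{FKP,WittenNotes}. Hence $z_{ab}$ is $t^2$ times a unit, and the other $z_{ij}$ are units. So $x$ is a power of $t$ times a unit, and $p^*\bar x$ is the same power of $t$ times a unit.

It follows that $x/p^*\bar x$ is regular outside codimension two, and therefore everywhere. It differs from $1$ by a section of $\Lam^2V$, which is zero by Lemma~\ref{lem:acyclic}. Thus $x=p^*\bar x$, and likewise $y=p^*\bar y$. We conclude that $x+y=1$. But for $\theta_3=\theta_4=0$,
$$
 z_{12}z_{34}+z_{14}z_{23}-z_{13}z_{24}=-\theta_1\theta_2(z_3-z_4)\neq0.
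$$
This is a contradiction.
\end{proof}

\begin{lemma}[Propagation]\label{lem:propagation}
Let $\Y$ and $\X$ be structures on $(\Sbar_{0,5},V_5)$ and $(\cS_n,V_n)$. Suppose that there is a morphism $h:\Y\to\X$ whose reduction attaches a fixed $(n-3)$-pointed spin curve at the first puncture. If $\omega_2(\Y)\neq0$, then $\omega_2(\X)\neq0$.
\end{lemma}

\begin{proof}
The even differential $dh_+$ is injective. Its cokernel $Q$ is an extension of the smoothing line $\cL_1^{-1}$ by the trivial bundle of deformations of the fixed curve. We have $H^0(\Lam^2V_5)=0$ by Lemma~\ref{lem:acyclic}, and $\kappa$ acts by $-1$ on $\cL_1^{-1}\otimes\Lam^2V_5$. Hence $H^0(Q\otimes\Lam^2V_5)=0$, and $dh_+$ is injective on $H^1(T\otimes\Lam^2V_5)$. Now apply \eqref{eq:naturality}.
\end{proof}

\begin{corollary}\label{cor:nonzero}
For every $g\geq0$, every $n\geq5$ and each parity, $\omega_2(\Mbar_{g,n}^\eps)$ is a nonzero multiple of $\beta$.
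\end{corollary}

\begin{proof}
The class is $\Sigma_n$-invariant, so it is a multiple of $\beta$ by Proposition~\ref{prop:beta}(ii). For $(g,n)=(0,5)$ it is nonzero by Proposition~\ref{prop:five}. In the other cases, apply Lemma~\ref{lem:propagation} to NS clutching with a fixed supercurve of parity $\eps$ \cite[Section~7.5]{FKP}.
\end{proof}

\section{Uniqueness and rigidity}\label{sec:uniqueness}

We now combine finite determinacy with the cohomology of the bundles $\cE_k(\beta)$. The stacks $\cS_n$ are proper, so their algebraic and holomorphic coherent cohomology agree \cite{PortaYu}. The proofs of the three main theorems therefore apply in both categories.

\subsection{A single moduli space}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cohomology on $\Sbar_{g,[n]}^\eps$ is the $\Sigma_n$-invariant cohomology on $\cS_n$. Part (i) is therefore Proposition~\ref{prop:beta}(ii) together with Corollary~\ref{cor:nonzero}.

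Let $\omega_2(\X)\neq0$. By (i), we may rescale the identification of $V$ so that $\X$ and $\Mbar_{g,[n]}^\eps$ have the same primary class. The scalar is determined up to sign, and the parity automorphism acts on $V$ by $-1$. Since $n\geq5$, Proposition~\ref{prop:beta}(i) gives
$$
 H^0\bigl(\Sbar_{g,[n]}^\eps,\cE_k(\beta)\bigr)=H^1\bigl(\Sbar_{g,[n]}^\eps,\cE_k(\beta)\bigr)=0\qquad\text{for every }k.
$$
Proposition~\ref{prop:determinacy}, with $k_0\geq\operatorname{rk}V$, proves (ii).

By Lemma~\ref{lem:tangent}, the even part of the tangent sheaf has a finite filtration with quotients $\cE_k(\beta)$. The odd part is filtered by bundles on which $\kappa$ acts by $-1$. Part (iii) follows from Proposition~\ref{prop:beta}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus-zero}]
For $g=0$, Proposition~\ref{prop:beta} holds in all degrees and without invariants. The preceding proof shows that the tangent sheaf of $\Mbar_{0,n}$ has no cohomology. It also shows that every structure with $\omega_2\neq0$ is isomorphic to $\Mbar_{0,n}$, which is non-split.

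Suppose that $\omega_2(\X)=0$. For $k\geq4$, the bundle
$$
 \cE_k(0)=(T\otimes\Lam^kV)\oplus(V^\vee\otimes\Lam^{k-1}V)
$$
has no cohomology, by Lemma~\ref{lem:acyclic}. Proposition~\ref{prop:determinacy} identifies $\X$ with the split structure.
\end{proof}

\subsection{Factorising systems}

Without symmetry, our vanishing theorem determines a structure up to an order that grows with the number of punctures. This suffices, because every member of a factorising system occurs in the boundary of members with arbitrarily many punctures.

\begin{proof}[Proof of Theorem~\ref{thm:system}]
By Theorem~\ref{thm:genus-zero} and its proof, $\omega_2(\X_{0,5})\neq0$. Fix $g$, $n$ and a parity component. Choose an even $k\geq\max(2,2g-2+n)$ and an integer $M\geq k+4$, and put $m=M-n+2$.

Restrict $\X_{g,M-3}\times\X_{0,5}\to\X_{g,M}$ to a point of the first factor. Lemma~\ref{lem:propagation} gives $\omega_2(\X_{g,M})\neq0$. Since $M\geq6$, this class is a multiple of $\beta$. After rescaling $V$, it equals $\omega_2(\Mbar_{g,M})$. As $1+k\leq M-3$, Propositions~\ref{prop:beta}(i) and~\ref{prop:determinacy} give an isomorphism
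$$
 \X_{g,M}^{(k)}\simeq\Mbar_{g,M}^{(k)},
$$
which is the identity on the reduction and a scalar on $V$.

Consider the morphisms
$$
 \X_{g,n}\times\X_{0,m}\longrightarrow\X_{g,M},\qquad \Mbar_{g,n}\times\Mbar_{0,m}\longrightarrow\Mbar_{g,M}.
$$
On reductions, both are the closed immersion of the same smooth boundary divisor. Both are isomorphisms on odd cotangent bundles, because $L$ decomposes as a direct sum at a separating NS node. Hence both are closed immersions onto even Cartier divisors. By Theorem~\ref{thm:vanishing}(ii) and Lemma~\ref{lem:divisors}, these divisors correspond under the isomorphism of $k$-th neighbourhoods. Therefore
$$
 (\X_{g,n}\times\X_{0,m})^{(k)}\simeq(\Mbar_{g,n}\times\Mbar_{0,m})^{(k)}.
$$

The odd dimension of $\X_{g,n}$ is $2g-2+n\leq k$, so the left side contains $\X_{g,n}\times\{\mathrm{point}\}$. Restricting to it and projecting to the first factor gives a morphism $\X_{g,n}\to\Mbar_{g,n}$. This morphism is the identity on the reduction and a nonzero scalar on $V$. It is thus an isomorphism.
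\end{proof}

\begin{remark}[The unpunctured even component]
For $g\geq2$, such a system also determines the smooth unpunctured component $\M_g^+$. On its reduction, $\pi_*L$ is torsion-free and generically zero, hence zero. Filtering by the odd ideal of the base then shows that $\cO_{\M_g^+}$ is the direct image of the structure sheaf of the universal supercurve $\M_{g,1}^+$. This direct image depends only on $\X_{g,1}$.
\end{remark}

\subsection{Smooth curves}

For $g\geq3$ the degenerations of the underlying curve may be omitted. The input is the compactification of Corr\^ea, Donagi and Noja \cite[Proposition~8.3]{CDN}: each connected component of a level cover of the rigidified smooth spin stack is open in a normal projective variety, with complement of codimension at least two. Write $\cS_g^\eps$ for the smooth unpunctured spin stack. By reflexive extension \cite[Lemma~7.1]{CDN}, algebraic vector bundles on $\cS_g^\eps$ have finite-dimensional spaces of sections, and holomorphic functions on it are constant.

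\begin{corollary}[Rational tails]\label{cor:rational-tails}
For $g\geq3$, Theorem~\ref{thm:main} also holds for the open substack of $\Mbar_{g,[n]}^\eps$ lying over $\cS_g^\eps$, where only collisions of punctures are allowed.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:vanishing} bounds the degrees of direct images under proper morphisms over the unpunctured spin stack. It therefore applies over $\cS_g^\eps$, and it is compatible with analytification. The identification of $\cE_k(\beta)$ restricts to the open substack. In \eqref{eq:End} we need only that global functions are constant, and they descend to $\cS_g^\eps$. Finally, the fixed curve in Lemma~\ref{lem:propagation} may be chosen smooth, so $\omega_2$ remains nonzero. The proof of Theorem~\ref{thm:main} now applies unchanged.
\end{proof}

Without punctures, the conclusions fail in the first non-projected genus.

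\begin{proposition}[Genus three without punctures]\label{prop:genus-three}
For both parities, the algebraic cohomology groups $H^1(\cS_3^\eps,T\otimes\Lam^2V)$ and $H^1(\M_3^\eps,T_{\M})$ are infinite-dimensional.
\end{proposition}

\begin{proof}
Let $E$ be a nonzero vector bundle on $\cS_3^\eps$ on which $\kappa$ acts trivially. Let $H$ be the hyperelliptic divisor, whose coarse space is affine of dimension five. Its generic stabiliser is generated by $\kappa$ and a lift of the hyperelliptic involution. The involution acts by $-1$ on the normal line, so at least one of $E(H)|_H$ and $E(2H)|_H$ has nonzero generic invariants. The direct image of $E(2H)/E$ on the coarse space therefore has affine support of positive dimension, and $H^0(E(2H)/E)$ is infinite-dimensional. Since $H^0(E(2H))$ is finite-dimensional, $H^1(E)$ is infinite-dimensional.

Taking $E=T\otimes\Lam^2V$ gives the first assertion. As $V$ has rank four, $E=T\otimes\Lam^4V$ is a subsheaf of $T_\M$. The quotient is filtered by vector bundles, so it has a finite-dimensional space of sections. Hence $H^1(E)\to H^1(T_\M)$ has finite-dimensional kernel, which gives the second assertion.
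\end{proof}

\end{document}
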